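\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\hyp}[1]{\textup{(H$_{\textup{#1}}$)}}
\newcommand{\chom}{c_{\mathrm{hom}}}
\newcommand{\mnext}{m_{\mathrm{next}}}
\newcommand{\gnext}{g_{\mathrm{next}}}
\newcommand{\Stat}{\Phi_{\mathrm{stat}}}

\title{A short proof of the convergence to a terrace for radially
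symmetric solutions of gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider parabolic systems $u_t=-\nabla V(u)+\Delta_x u$ in space dimension
at least two, with a generic coercive potential $V$. A theorem of E.~Risler
states that a radially symmetric solution which is stable at infinity converges
uniformly to a terrace of bistable fronts moving outwards, with a stationary
solution left around the origin. We give a short and self-contained proof under
the same hypotheses. Its main step takes place on the set of limits of the
solution near an invading interface. On this set the exponentially weighted
energies need no truncation, and they change sign at the invasion speed. At that
speed the energy therefore vanishes identically, so that every limit is a
travelling wave.
\end{abstract}

\section{Introduction}

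The subject of this paper is the large time behaviour of the system
\begin{equation}\label{eq:full}
\tilde u_t=-\nabla V(\tilde u)+\Delta_x\tilde u,
\qquad x\in\rr^d,\quad \tilde u(x,t)\in\rr^N,
\end{equation}
where $d\ge2$, $N\ge1$, and $V:\rr^N\to\rr$ is a coercive potential of class
$C^2$. We only consider solutions of the form $\tilde u(x,t)=u(\abs x,t)$, for
which
\begin{equation}\label{eq:rad}
u_t=-\nabla V(u)+\frac{d-1}{r}u_r+u_{rr},\qquad u_r(0,t)=0.
\end{equation}

For a scalar equation on the line, convergence to bistable fronts and to stacked
families of such fronts goes back to Fife and McLeod \cite{FM}. These families
were named \emph{terraces} in \cite{DGM}. For scalar equations in higher
dimension, see Du and Matano \cite{DM} for convergence to radial terraces, and
Pol\'a\v cik \cite{Pol} for locally uniform convergence of radial solutions.

Systems do not preserve any order in general. What replaces order is the fact
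that, for every speed $c$, the energy with weight $e^{c(x_1-ct)}$ formally
decreases along solutions. This was exploited by Muratov \cite{Mur}, and turned
into a method for proving convergence by Risler \cite{R08}, Gallay and Risler
\cite{GR}, and Gallay and Joly \cite{GJ}. With this method Risler \cite{Rrad}
described, for a generic potential, all solutions of \eqref{eq:rad} that are
stable at infinity (Theorem~\ref{thm:main} below).

His proof is the only one we know of. It relies on three companion papers
\cite{Rrel,R1d,Rnoinv}, and most of its length has a single cause: the weighted
energy of the solution is in general infinite. The weight has to be cut off, the
resulting fluxes are controlled by auxiliary ``firewall'' functionals, and the
curvature term produces further errors. The relaxation inequality so obtained is
then used in four successive steps, two on the speed and two on the dissipation.

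We give a proof which uses none of this machinery, and takes from the literature
only classical parabolic existence and regularity theory. We keep the outline of
\cite{Rrad}, in which the fronts are found one at a time, starting from
infinity. The steps are carried out as follows.
\begin{itemize}
\item \emph{Invasion} (Section~\ref{sec:inv}). We pass to the limit before
introducing any energy, in a frame which stays ahead of the interface and never
slows down too much. The limits solve the one-dimensional system and decay
exponentially, so they satisfy an exact energy identity, with no cut-off and no
curvature. For a dense set of speeds $c$, their energies are all negative if $c$
is below the invasion speed $c_*$, and all nonnegative if $c$ is above it. Hence
the energy at speed $c_*$ is zero, and so is its dissipation.
\item \emph{No invasion} (Section~\ref{sec:relax}). One integration of the same
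identity over a cone shows that the total dissipation behind the last front is
finite.
\item \emph{The centre} (Section~\ref{sec:centre}). A Pokhozhaev identity with a
truncated multiplier shows that the remaining inhomogeneous region stays
bounded.
\end{itemize}

Several ingredients are borrowed. That negative weighted energy forces
propagation, and that the energy of a front changes sign at its own speed, are
observations of Muratov \cite{Mur}. Energies at varying speeds are compared in
\cite{GR,GJ}, and their sign is used to define an invasion speed in \cite{OBR}.
The escape radius and the way of passing from limiting waves to convergence
(Section~\ref{subsec:cv}) come from \cite{R08,GR,R1d}. The maximum principle is
applied to the distance to an equilibrium in \cite{Rnoinv}. The use of a slowly
travelling frame in Section~\ref{sec:relax} is the idea of \cite{Rnoinv}; see
also Muratov and Zhong \cite{MZ}. The use of Pokhozhaev's identity \cite{Pok}
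for the centre is the idea of \cite{Rrad}. Finally, Lemma~\ref{lem:trap} is
modelled on the classical trapping argument for Lyapunov functions on chain
transitive sets, see \cite{Ben}. What we believe to be new is the argument of
Sections~\ref{subsec:setup} and~\ref{subsec:sign}, and the shorter treatment of
the other two steps. Our comparison estimates require the diffusion matrix to be
scalar, as it is in Theorem~\ref{thm:main}; the firewall method does not.

\section{Assumptions, notation, and statement of the result}

The hypotheses and definitions are those of \cite{Rrad}, with lighter notation.

\subsection{Coercivity and solutions stable at infinity}

Throughout, $V$ belongs to $C^2(\rr^N,\rr)$ and satisfies
\begin{equation}\tag{H$_{\textup{coerc}}$}
\liminf_{\abs u\to\infty}\frac{u\cdot\nabla V(u)}{\abs u^2}>0 .
\end{equation}
A \emph{solution} of \eqref{eq:rad} is the solution issued from a bounded
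continuous initial condition. Let $\cM$ be the set of critical points of $V$
where $D^2V$ is positive definite. For $m\in\cM$, let $\lambda(m)$ be half the
least eigenvalue of $D^2V(m)$. The \emph{escape distance} $\delta(m)$ is the
largest number in $(0,1]$ such that $D^2V(w)\ge\lambda(m)\,\mathrm{Id}$ whenever
$\abs{w-m}\le\delta(m)$. For such $w$,
\begin{equation}\label{eq:convex}
(w-m)\cdot\nabla V(w)\ge\lambda(m)\abs{w-m}^2,\qquad
V(w)-V(m)\ge\tfrac12\lambda(m)\abs{w-m}^2 .
\end{equation}

\begin{definition}[solution stable at infinity]
A solution $u$ is \emph{stable at infinity} if
$\lim_{t\to\infty}\limsup_{r\to\infty}\abs{u(r,t)-m}=0$ for some $m\in\cM$.
\end{definition}

\subsection{Stationary solutions, travelling fronts, and asymptotic patterns}

For $m\in\cM$, let $\Stat(m)$ be the set of solutions, constant or not, of
\begin{equation}\label{eq:stat}
\phi''+\frac{d-1}{r}\phi'=\nabla V(\phi)\ \text{ on }(0,\infty),\qquad
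\phi'(0)=0,\qquad \phi(+\infty)=m .
\end{equation}
For $c>0$, let $\Phi_c(m)$ be the set of bounded nonconstant solutions of
\begin{equation}\label{eq:wave}
\phi''+c\phi'=\nabla V(\phi)\ \text{ on }\rr,\qquad \phi(+\infty)=m .
\end{equation}
Such a profile is \emph{normalized} if $\abs{\phi-m}$ equals $\delta(m)$ at $0$
and is less than $\delta(m)$ on $(0,\infty)$. For $m'\in\cM$, the \emph{bistable
fronts} from $m'$ to $m$ form the set
$\Phi_c(m',m)=\{\phi\in\Phi_c(m):\phi(-\infty)=m'\}$. For such a front,
multiplying \eqref{eq:wave} by $\phi'$ gives
\begin{equation}\label{eq:drop}
V(m)-V(m')=c\int_\rr\abs{\phi'}^2>0 .
\end{equation}

\begin{definition}[asymptotic pattern]\label{def:pattern}
An \emph{asymptotic pattern stable at infinity} is a function
\begin{equation}\label{eq:pattern}
\cP(r,t)=\bigl[\phi_0(r)-m_q\bigr]+m_0
+\sum_{i=1}^q\bigl[\phi_i\bigl(r-r_i(t)\bigr)-m_{i-1}\bigr],
\end{equation}
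where $q\ge0$, $m_0,\dots,m_q\in\cM$, $\phi_0\in\Stat(m_q)$, and
$\phi_i\in\Phi_{c_i}(m_i,m_{i-1})$ with $c_1\ge\dots\ge c_q>0$. The positions
$r_i:[0,\infty)\to[0,\infty)$ are of class $C^1$, with $r_i'(t)\to c_i$ and, for
$i<q$, $r_i(t)-r_{i+1}(t)\to+\infty$ as $t\to\infty$.\footnote{This last
difference is misprinted with the opposite sign in \cite{Rrad}. The first front
is the outermost one.}
\end{definition}

The terms after the first bracket in \eqref{eq:pattern} form the
\emph{propagating terrace}.

\subsection{Generic hypotheses on the potential}

The following are assumed for every $m\in\cM$.
\begin{description}
\item[\hyp{only-bist}] For every $c>0$,
$\Phi_c(m)=\bigcup_{m'\in\cM}\Phi_c(m',m)$.
\item[\hyp{disc-vel}] The set $\{c>0:\Phi_c(m)\ne\emptyset\}$ has empty
interior.
\item[\hyp{disc-front}] For every $c>0$, the set of pairs $(\phi(0),\phi'(0))$,
with $\phi\in\Phi_c(m)$ normalized, is totally disconnected.
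\item[\hyp{crit-val}] The potential $V$ has finitely many critical values.
\item[\hyp{disc-stat}] The set $\{\phi(0):\phi\in\Stat(m)\}$ is totally
disconnected.
\end{description}

\subsection{Main result}

\begin{theorem}[global asymptotic behaviour, Risler \cite{Rrad}]\label{thm:main}
Let $V\in C^2(\rr^N,\rr)$ satisfy \hyp{coerc} and the five hypotheses above. For
every solution $u$ of \eqref{eq:rad} which is stable at infinity, there is an
asymptotic pattern $\cP$ stable at infinity such that
\[
\sup_{r\ge0}\abs{u(r,t)-\cP(r,t)}\to0\quad\text{as}\quad t\to\infty .
\]
\end{theorem}

\section{Preliminaries}

In this section $u$ is a solution of \eqref{eq:rad}, $m\in\cM$,
$\lambda=\lambda(m)$ and $\delta=\delta(m)$. The letter $C$ denotes constants
which may change from line to line.

\subsection{Regularity and compactness}\label{subsec:reg}

By \hyp{coerc}, $(\partial_t-\Delta)\abs{\tilde u}^2\le C-\epsilon\abs{\tilde
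u}^2$ for some $\epsilon>0$, so the solution is global and bounded. The interior
$L^p$ and Schauder estimates for the heat equation \cite[Chapter~IV]{LSU} have
two consequences.

First, $\tilde u$, $\nabla\tilde u$, $D^2\tilde u$ and $\tilde u_t$ are bounded
and uniformly H\"older continuous for $t\ge1$. Thus, if $t_n\to\infty$, a
subsequence of $\tilde u(\cdot,t_n+\cdot)$ converges in $C^{2,1}_{\rm loc}$ to a
radial solution of \eqref{eq:full}. If also $r_n\to\infty$, a subsequence of
$u(r_n+x,t_n+s)$ converges in $C^{2,1}_{\rm loc}(\rr^2)$ to a bounded solution
of
\begin{equation}\label{eq:line}
v_s=-\nabla V(v)+v_{xx}.
\end{equation}

Second, every bounded solution $w$ of \eqref{eq:full} or \eqref{eq:line} on a
time interval $[t-1,t]$ satisfies
\begin{equation}\label{eq:interior}
\abs{\nabla w(x,t)}+\abs{w_t(x,t)}\le
C\sup\bigl\{\abs{w(y,s)-m}:\abs{y-x}\le1,\ t-1\le s\le t\bigr\},
\end{equation}
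where $C$ depends on $w$ only through a bound on $\abs w$. Indeed $\nabla V$ is
locally Lipschitz and vanishes at $m$. So the $L^p$ estimate bounds a H\"older
norm of $w-m$, hence of $\nabla V(w)$, by the right-hand side on a smaller
cylinder, and the Schauder estimate gives \eqref{eq:interior}.

We also recall that the limit points, as $t\to\infty$, of a bounded continuous
curve in a Euclidean space form a connected set.

\subsection{Energy identity in a travelling frame}

Let $w$ solve \eqref{eq:full} or \eqref{eq:line}, let $c\ge0$, and put
\[
E=\tfrac12\abs{\nabla w}^2+V(w)-V(m),\qquad \chi=e^{c(x_1-ct)},\qquad
\dot w=w_t+c\,\partial_1w .
\]
Then
\begin{equation}\label{eq:local}
(\partial_t+c\,\partial_1)(\chi E)-\sum_j\partial_j(\chi\,\dot w\cdot\partial_jw)
=\chi\,\dot w\cdot\bigl(\nabla V(w)-\Delta w-c\,\partial_1w\bigr)
=-\chi\abs{\dot w}^2 .
\end{equation}
The first equality holds for every smooth function $w$. We only use it after
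integration over a space-time domain, and in that form it extends to $C^{2,1}$
functions by approximation.

\subsection{Comparison for the distance to a minimum point}

Put $z=\abs{u-m}$ and $A=1+\sup z$. Choose $K\ge0$ such that
$D^2V\ge(\lambda-K)\,\mathrm{Id}$ on the ball of centre $m$ and radius $A$, and
let
\[
\cL=\partial_t-\partial_r^2-\frac{d-1}{r}\partial_r+\lambda .
\]
Where $z>0$, the unit vector $\omega=(u-m)/z$ satisfies $z_t=\omega\cdot u_t$,
$z_r=\omega\cdot u_r$ and $z_{rr}\ge\omega\cdot u_{rr}$. Integrating $D^2V$
along the segment from $m$ to $u$, we get
\begin{equation}\label{eq:sub}
\cL z\le\lambda z-\omega\cdot\nabla V(u)\le K(z-\delta)_+
\qquad\text{where } z>0 .
\end{equation}
All our barriers are sums of exponentials, for which
\begin{equation}\label{eq:exp}
\cL e^{-\lambda t}=0,\qquad
\cL e^{-\mu(r-at)}
=\Bigl(\lambda+a\mu-\mu^2+\mu\frac{d-1}{r}\Bigr)e^{-\mu(r-at)}
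\quad(a,\mu\in\rr).
\end{equation}

\begin{lemma}[comparison]\label{lem:comp}
Let $Q=\{(r,t):t_1\le t\le t_2,\ g_-(t)\le r\le g_+(t)\}$, where $0\le g_-\le
g_+$ are continuous, and $g_+\equiv\infty$ is allowed. Let $\bar z$ be smooth
and positive, with $z\le\bar z$ on the parabolic boundary of $Q$. Assume that,
in the rest of $Q$,
\[
\text{either}\quad\textup{(a)}\ \ \cL\bar z\ge K(\bar z-\delta)_+,
\qquad\text{or}\quad\textup{(b)}\ \ \cL\bar z\ge0\ \text{ and }\ z\le\delta .
\]
Then $z\le\bar z$ on $Q$.
\end{lemma}

\begin{proof}
In both cases \eqref{eq:sub} gives $\cL(z-\bar z)\le K(z-\bar z)$ where
$z>\bar z$. For $\epsilon>0$, the function $f=e^{-Kt}(z-\bar
z)-\epsilon\bigl(r^2+(2d+1)t\bigr)$ thus satisfies
$f_t-f_{rr}-\frac{d-1}{r}f_r<0$ where it is positive. It has therefore no
positive maximum, so $f\le0$. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}[bound on the propagation speed]\label{lem:speed}
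Let $r_1,t_1\ge0$ and $0\le\beta<\delta$. Let either $g\equiv\infty$, or $g\ge0$
be continuous with $z(g(t),t)\le\beta$ for $t\ge t_1$. If $z(r,t_1)\le\delta$
for $r_1\le r\le g(t_1)$, then, for $s\ge0$ and $0\le r\le g(t_1+s)$,
\[
z(r,t_1+s)\le\beta+(\delta-\beta)e^{-\lambda s}+Ae^{-(r-r_1-(K+1)s)} .
\]
\end{lemma}

\begin{proof}
Call $\bar z$ the right-hand side and $Z$ its last term. By \eqref{eq:exp},
$\cL\bar z\ge KZ\ge K(\bar z-\delta)_+$. Since $Z\ge A$ for $r\le r_1$,
Lemma~\ref{lem:comp}(a) applies with $g_-=0$ and $g_+=g$.
\end{proof}

\section{Invasion implies convergence}\label{sec:inv}

\subsection{Definitions and hypotheses}\label{subsec:def}

In Sections~\ref{sec:inv} to~\ref{sec:centre} we are given a solution $u$, a
point $m\in\cM$, and a $C^1$ function $g$, defined for large $t$, with the
following property.
\begin{description}
\item[\hyp{hom}] As $t\to\infty$, $g'(t)$ tends to a limit $\chom>0$, and
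$u(g(t)+\cdot,t)\to m$ locally uniformly.
\end{description}
The solution is only studied for $r\le g(t)$. We normalize $m=0$ and $V(0)=0$,
so that $z=\abs u$. We also shift the origin of time so that, for all $t\ge0$,
the bounds of Section~\ref{subsec:reg} hold, $g(t)>0$, and
$z(g(t),t)\le\delta/2$. The \emph{escape radius} and the \emph{invasion speed}
are
\[
R(t)=\max\bigl(\{0\}\cup\{r\in[0,g(t)]:z(r,t)\ge\delta\}\bigr),\qquad
c_*=\limsup_{t\to\infty}\frac{R(t)}{t}\in[0,\chom].
\]
The function $R$ is upper semicontinuous, $z(\cdot,t)\le\delta$ on
$[R(t),g(t)]$, and $z(R(t),t)=\delta$ if $R(t)>0$. By \hyp{hom},
$g(t)-R(t)\to\infty$. Lemma~\ref{lem:speed}, with $t_1=t$, $r_1=R(t)$ and
$\beta=\delta/2$, evaluated at $r=R(t+s)$, gives a constant $\sigma>0$ such that
\begin{equation}\label{eq:Rspeed}
R(t+s)\le R(t)+\sigma s\qquad\text{for } t\ge0,\ s\ge1 .
\end{equation}
In particular $c_*\le\sigma$.

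So far nothing prevents $R$ from jumping backwards. For $a\ge0$ we therefore
introduce
\[
X_a(t)=\max_{0\le\tau\le t}\bigl(R(\tau)+a(t-\tau)\bigr),
\]
the smallest function above $R$ which always advances at speed at least $a$.

\begin{lemma}[decay ahead of $X_a$]\label{lem:tail}
There is a function $\varepsilon(t)$ tending to $0$ such that, if $a\ge0$,
$\mu>0$ and $\mu^2\le a\mu+\lambda$, then
\[
\abs{u(r,t)}\le Ae^{-\mu(r-X_a(t))}+\varepsilon(t)
\qquad\text{for } t\ge0,\ 0\le r\le g(t).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon(t)=\delta e^{-\lambda t}+\max_{0\le\tau\le
t}e^{-\lambda(t-\tau)}z(g(\tau),\tau)$, which tends to $0$ by \hyp{hom}. Fix $t$
and put $\ell(\tau)=X_a(t)-a(t-\tau)$, so that $\ell\ge R$ on $[0,t]$. By
\eqref{eq:exp}, Lemma~\ref{lem:comp}(b) applies on this time interval, with
$g_-=\min(\ell,g)$, $g_+=g$, and
\[
\bar z(r,\tau)=Ae^{-\mu(r-\ell(\tau))}+\varepsilon(t)e^{\lambda(t-\tau)} .
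\]
At $\tau=t$ this is the claim for $r\ge X_a(t)$. For $r\le X_a(t)$ it follows
from $z\le A$.
\end{proof}

\subsection{Statement}

\begin{proposition}[invasion implies convergence]\label{prop:inv}
Assume \hyp{hom} and $c_*>0$. Then $R$ is of class $C^1$ for large $t$, and
$R'(t)\to c_*$. Moreover there are $\mnext\in\cM$, a front
$\phi\in\Phi_{c_*}(\mnext,m)$ and a function $\gnext$ such that the pair
$(\mnext,\gnext)$ satisfies \hyp{hom} and, as $t\to\infty$,
\[
\gnext'(t)\to c_*,\qquad R(t)-\gnext(t)\to\infty,\qquad
\sup_{\gnext(t)\le r\le g(t)}\abs{u(r,t)-\phi(r-R(t))}\to0 .
\]
\end{proposition}

The proof occupies the rest of this section.

\subsection{Set-up for the proof: the limit set}\label{subsec:setup}

Fix $a=2c_*/3$, so that $a<c_*<2a$, and write $X=X_a$. We have
\begin{gather}
as\le X(t+s)-X(t)\le\sigma(s+1)\qquad\text{for } t\ge1,\ s\ge0,\label{eq:X1}\\
\limsup_{t\to\infty}X(t)/t\le c_*,\qquad g(t)-X(t)\to\infty.\label{eq:X2}
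\end{gather}
The first inequality in each line follows from the definition of $X$ and from
$a<c_*$. The upper bound in \eqref{eq:X1} holds because $a\le\sigma$ and, by
\eqref{eq:Rspeed} applied from time $t-1$, $R(\tau)\le X(t)+\sigma(\tau-t+1)$
for $\tau\ge t$. For the last limit, take $a'\in(a,\chom)$. Then
$g(t)-g(\tau)\ge a'(t-\tau)-C$ for $\tau\le t$, so
\[
g(t)-X(t)\ge\min_{0\le\tau\le t}\bigl(g(\tau)-R(\tau)+(a'-a)(t-\tau)\bigr)-C
\to\infty .
\]

Put $u^t(x,s)=u(X(t)+x,t+s)$, where $u$ is extended evenly to negative
arguments. We regard $u^t$ as a point of $C(\rr^2,\rr^N)$, equipped with a
metric for locally uniform convergence. Let $\Omega$ be the set of limit points
of $u^t$ as $t\to\infty$. By Section~\ref{subsec:reg}, $\Omega$ is a nonempty
compact set of solutions of \eqref{eq:line}, every sequence $u^{t_n}$ with
$t_n\to\infty$ has a subsequence converging to a point of $\Omega$, and
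convergence to or within $\Omega$ holds in $C^{2,1}_{\rm loc}$.

Suppose that $t_n\to\infty$, $u^{t_n}\to v$ and $s_n\to s\in\rr$. By
\eqref{eq:X1}, along a subsequence,
\begin{equation}\label{eq:shift}
X(t_n+s_n)-X(t_n)\to\xi,\qquad
u^{t_n+s_n}\to w:=v(\xi+\cdot,s+\cdot)\in\Omega,
\end{equation}
with $\abs\xi\le\sigma(\abs s+1)$. Lemma~\ref{lem:tail} with $\mu=a$, together
with \eqref{eq:X2}, gives $\abs{v(x,0)}\le Ae^{-ax}$ for all $v\in\Omega$.
Applying this to $w$ and using \eqref{eq:interior}, we obtain for every $T>0$
\begin{equation}\label{eq:decay}
(\abs v+\abs{v_x}+\abs{v_s})(x,s)\le C_T\min(1,e^{-ax})
\qquad\text{for } v\in\Omega,\ x\in\rr,\ \abs s\le T .
\end{equation}
Hence the energy and the dissipation
\begin{align*}
\cE_c(v,s)&=\int_\rr e^{c(x-cs)}\bigl(\tfrac12\abs{v_x}^2+V(v)\bigr)(x,s)\,dx,\\
\cD_c(v,s)&=\int_0^s\!\int_\rr e^{c(x-c\tau)}\abs{v_s+cv_x}^2(x,\tau)\,dx\,d\tau
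\end{align*}
are finite and continuous in $(c,v,s)\in(0,2a)\times\Omega\times\rr$. Write
$\cE_c(v)=\cE_c(v,0)$. For $v$, $s$, $\xi$, $w$ as in \eqref{eq:shift}, a change
of variable and the integration of \eqref{eq:local} give
\begin{equation}\label{eq:balance}
e^{c(\xi-cs)}\cE_c(w)=\cE_c(v,s)=\cE_c(v)-\cD_c(v,s).
\end{equation}

Call a speed $c\in(a,2a)$ \emph{free} if $\Phi_c(m)=\emptyset$. By
\hyp{disc-vel}, the free speeds are dense in $(a,2a)$. For $c$ free,
$v\in\Omega$ and $s\in\rr$,
\begin{equation}\label{eq:free}
(v_s+cv_x)(\cdot,s)\equiv0\quad\Longrightarrow\quad v(\cdot,s)\equiv0,
\end{equation}
since $v(\cdot,s)$ is then a bounded solution of \eqref{eq:wave}.

\subsection{Sign of the energy on the limit set}\label{subsec:sign}

The next lemma rests on an alternative. While $X$ advances at its minimal speed
$a<c$, the exponential factor in \eqref{eq:balance} makes a negative energy more
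negative. To advance faster, $X$ must touch the interface, and then a definite
amount of energy is dissipated.

\begin{lemma}[persistence of negative energy]\label{lem:trap}
Let $c$ be free. If $\cE_c$ is negative at one point of $\Omega$, then it is
negative on all of $\Omega$.
\end{lemma}

\begin{proof}
The set of pairs $(v,s)\in\Omega\times[1,2]$ such that $\abs v\ge\delta$
somewhere in $[0,3\sigma]\times[0,s]$ is compact. By \eqref{eq:free}, $\cD_c$ is
positive on this set, hence bounded below on it by some $\gamma>0$. Choose
$\eta>0$ with
\[
\min_\Omega\cE_c<-\eta\qquad\text{and}\qquad \eta e^{3c\sigma}<\gamma .
\]
For each $t$ choose a point of $\Omega$ nearest to $u^t$, and let $F(t)$ be the
value of $\cE_c$ there. Then $F(t_n)\to\cE_c(v)$ whenever $t_n\to\infty$ and
$u^{t_n}\to v$. We claim that, for all large $t$,
\begin{equation}\label{eq:claim}
F(t)\le-\eta\quad\Longrightarrow\quad F(t+s)\le-\eta\ \text{ for all } s\in[1,2].
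\end{equation}
This suffices. Indeed $F(t)<-\eta$ for some arbitrarily large $t$, so iterating
\eqref{eq:claim} gives $F(t)\le-\eta$ for all large $t$, and therefore
$\cE_c\le-\eta$ on $\Omega$.

If the claim fails, there are $t_n\to\infty$ and $s_n\in[1,2]$ with
$F(t_n)\le-\eta<F(t_n+s_n)$. We may assume that $u^{t_n}\to v$, $s_n\to s$, and
that \eqref{eq:shift} holds. Then $\cE_c(v)\le-\eta\le\cE_c(w)$, and
\eqref{eq:balance} gives
\begin{equation}\label{eq:key}
\eta+\cD_c(v,s)\le\eta\,e^{c(\xi-cs)}\le\eta\,e^{3c\sigma}<\gamma .
\end{equation}
The first inequality forces $\xi\ge cs>as$. Thus $X(t_n+s_n)>X(t_n)+as_n$ for
large $n$, so the maximum defining $X(t_n+s_n)$ is attained at a time
$\tau_n\in(t_n,t_n+s_n]$. At that time
\[
X(t_n)<X(t_n+s_n)-as_n\le R(\tau_n)\le X(t_n+s_n)\le X(t_n)+3\sigma,
\]
and $\abs{u(R(\tau_n),\tau_n)}=\delta$. In the limit, $\abs v=\delta$ somewhere
in $[0,3\sigma]\times[0,s]$. Hence $\cD_c(v,s)\ge\gamma$, which contradicts
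\eqref{eq:key}.
\end{proof}

\begin{lemma}[change of sign at the invasion speed]\label{lem:sign}
Let $c$ be free. If $c<c_*$, then $\cE_c<0$ on $\Omega$. If $c>c_*$, then
$\cE_c\ge0$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $c<c_*$, and pick $b\in(c,c_*)$. The function $R(t)-bt$ is upper
semicontinuous and unbounded above. Let $t_n$ maximize it over $[0,n]$. Then
$t_n\to\infty$, and
\[
X(t_n)=R(t_n),\qquad X_b(t_n+s)\le R(t_n)+bs\quad\text{for } -t_n\le s\le0 .
\]
Let $v\in\Omega$ be a limit point of $u^{t_n}$. Then $\abs{v(0,0)}=\delta$, and
Lemma~\ref{lem:tail}, applied to $X_b$ with $\mu=b$, gives $\abs{v(x,s)}\le
Ae^{-b(x-bs)}$ for $s\le0$. In view of \eqref{eq:interior},
\[
\abs{\cE_c(v,s)}\le C\int_\rr e^{c(x-cs)}\min\bigl(1,e^{-2b(x-bs)}\bigr)\,dx
=C'e^{c(b-c)s}\to0\quad\text{as } s\to-\infty .
\]
By \eqref{eq:balance} and \eqref{eq:free}, $\cE_c(v,s)$ is nonincreasing in $s$,
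and strictly decreasing near $s=0$. So $\cE_c(v)<0$, and Lemma~\ref{lem:trap}
applies.

Now let $c>c_*$, and suppose that $\cE_c$ takes a negative value. By
Lemma~\ref{lem:trap} and compactness, $-M\le\cE_c\le-\eta$ on $\Omega$ for some
$M,\eta>0$. Fix $s>0$ and let $\xi=\liminf_{t\to\infty}(X(t+s)-X(t))$. Along a
sequence realizing this lower limit, \eqref{eq:shift} and \eqref{eq:balance}
give $Me^{c(\xi-cs)}\ge\eta$, that is, $\xi\ge cs-c^{-1}\log(M/\eta)$. For large
$s$ we get $\xi>c_*s$, which contradicts \eqref{eq:X2}.
\end{proof}

\begin{corollary}[all limits are travelling waves]\label{cor:wave}
Every $v\in\Omega$ has the form $v(x,s)=\phi(x-c_*s)$ with
$\phi\in\Phi_{c_*}(m)$.
\end{corollary}

\begin{proof}
Letting $c\to c_*$ from both sides through free speeds, we find that
$\cE_{c_*}=0$ on $\Omega$. By \eqref{eq:balance}, $\cD_{c_*}(v,s)=0$ for all
$s$, so $v_s+c_*v_x\equiv0$. Finally $v\not\equiv0$, since $\cE_c(v)<0$ for free
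$c<c_*$.
\end{proof}

\subsection{Convergence}\label{subsec:cv}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Suppose that $t_n\to\infty$ and $u^{t_n}\to\phi(x-c_*s)$. By \eqref{eq:wave} and
\eqref{eq:decay}, for all $y\in\rr$,
\[
e^{c_*y}\phi(y)\cdot\phi'(y)
=-\int_y^\infty e^{c_*x}\bigl(\abs{\phi'}^2+\phi\cdot\nabla V(\phi)\bigr)\,dx .
\]
If we had $\abs\phi\le\delta$ everywhere, then letting $y\to-\infty$ and using
\eqref{eq:convex} would give $\phi\equiv0$. So there is a largest $y$ with
$\abs{\phi(y)}=\delta$, and the identity shows that $\phi(y)\cdot\phi'(y)<0$.
Thus $\abs\phi>\delta$ just to the left of $y$, and
$\liminf(R(t_n)-X(t_n))\ge y$. On the other hand $R\le X$, and $\abs\phi=\delta$
at every limit point of $R(t_n)-X(t_n)$. Hence $R(t_n)-X(t_n)\to y$.

It follows that $X-R$ is bounded for large $t$, and that every sequence
$t_n\to\infty$ has a subsequence along which
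\begin{equation}\label{eq:subseq}
(u,u_r,u_t)(R(t_n)+\cdot,t_n)\to(\phi,\phi',-c_*\phi')
\quad\text{locally uniformly},
\end{equation}
for some \emph{normalized} $\phi\in\Phi_{c_*}(m)$ with $\phi(0)\cdot\phi'(0)<0$.

In particular $u\cdot u_r<0$ at $(R(t_0),t_0)$ for every large $t_0$. Near this
point the set $\{\abs u=\delta\}$ is therefore the graph of a $C^1$ function
$\tilde R(t)$. Since $R\ge\tilde R$ and $R$ is upper semicontinuous, $R$ is
continuous at $t_0$, so $R=\tilde R$ near $t_0$. By \eqref{eq:subseq},
\[
R'(t)=-\frac{u\cdot u_t}{u\cdot u_r}(R(t),t)\to c_* .
\]
The limit points of the continuous curve $t\mapsto(u,u_r)(R(t),t)$ form a
connected set, which by \eqref{eq:subseq} and \hyp{disc-front} is a single
point. So the profile $\phi$ in \eqref{eq:subseq} does not depend on the
sequence. By \hyp{only-bist}, $\phi\in\Phi_{c_*}(\mnext,m)$ for some
$\mnext\in\cM$. As $X-R$ is bounded, Lemma~\ref{lem:tail} extends the
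convergence up to $g(t)$: for every $L>0$,
\begin{equation}\label{eq:unif}
\sup_{R(t)-L\le r\le g(t)}\abs{u(r,t)-\phi(r-R(t))}\to0 .
\end{equation}

It remains to let $L$ grow slowly. Choose times $T_j$, $j\ge1$, with
$T_{j+1}\ge T_j+j$, such that the supremum in \eqref{eq:unif} with $L=2j+2$ is
at most $1/j$ for $t\ge T_j$. Let $\Lambda$ be a $C^1$ function which increases
from $j$ to $j+1$ on $[T_j,T_{j+1}]$, with slope at most $2/j$. Then
\eqref{eq:unif} holds with $L=2\Lambda(t)$, and $\gnext=R-\Lambda$ has all the
required properties.
\end{proof}

\section{No invasion implies relaxation}\label{sec:relax}

We keep the setting of Section~\ref{subsec:def}, and put
\[
b=\frac{\chom}{2},\qquad E=\tfrac12\abs{u_r}^2+V(u),\qquad
\cE(t)=\int_0^{bt}r^{d-1}E\,dr,\qquad
\cD(t)=\int_0^{bt}r^{d-1}\abs{u_t}^2\,dr .
\]

\begin{proposition}[no invasion implies relaxation]\label{prop:relax}
Assume \hyp{hom} and $c_*=0$. Then $\cE$ is bounded above, $\cD$ is integrable
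on $[0,\infty)$, and there is $\nu>0$ such that
\begin{equation}\label{eq:edge}
(\abs u+\abs{u_r}+\abs{u_t})(bt,t)\le Ce^{-\nu t}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $t_1$ such that $\max(1,R(t))\le bt/2$ and $3bt/2\le g(t)$ for $t\ge
t_1$. If $\kappa>0$ is small, then by \eqref{eq:exp} Lemma~\ref{lem:comp}(b)
applies in the region $t\ge t_1$, $bt/2\le r\le3bt/2$, and gives
\[
\abs{u(r,t)}\le\delta\bigl(e^{-\kappa(r-bt/2)}+e^{\kappa(r-3bt/2)}
+e^{-\lambda(t-t_1)}\bigr).
\]
Together with \eqref{eq:interior}, this proves \eqref{eq:edge}.

Let $0\le c\le\nu/b$, and integrate \eqref{eq:local}, with $w=\tilde u$, over
$\{t_1\le t\le T,\ \abs x\le bt\}$. On the lateral boundary $\chi\le e^{\nu t}$,
while $E$ and $\dot w\cdot\partial_jw$ are $O(e^{-2\nu t})$ by \eqref{eq:edge}.
The flux through this boundary is thus at most $C\int_0^\infty t^{d-1}e^{-\nu
t}\,dt$, and
\begin{equation}\label{eq:cone}
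\int_{\abs x\le bT}(\chi E)(x,T)\,dx
+\int_{t_1}^T\!\int_{\abs x\le bt}\chi\,\abs{\tilde u_t+c\,\partial_1\tilde u}^2
\,dx\,dt\le C_0,
\end{equation}
with $C_0$ independent of $c$ and $T$. For $c=0$ this bounds $\cE$ from above.

Now let $c>0$. Since $E\ge0$ for $R(T)\le\abs x\le bT$, the first integral in
\eqref{eq:cone} is at least $-CR(T)^de^{c(R(T)-cT)}$, which tends to $0$ as
$T\to\infty$ because $R(T)=o(T)$. So the second integral, taken up to
$T=\infty$, is at most $C_0$. Letting $c\to0$, Fatou's lemma shows that $\cD$ is
integrable.
\end{proof}

\section{Relaxation implies convergence}\label{sec:centre}

\subsection{Statement}

We keep the notation of Section~\ref{sec:relax}, and still assume \hyp{hom} and
$c_*=0$.

\begin{proposition}[relaxation implies convergence]\label{prop:centre}
There is $\phi\in\Stat(m)$ such that
\[
\sup_{0\le r\le g(t)}\abs{u(r,t)-\phi(r)}\to0\quad\text{as}\quad t\to\infty .
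\]
\end{proposition}

\subsection{Boundedness of the escape radius}

\begin{lemma}[Pokhozhaev inequality]\label{lem:pok}
There is $C_1\ge1$ such that, for all large $t$,
\begin{equation}\label{eq:pok}
R(t)\le C_1\bigl(1+R(t)^2\cD(t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix a large $t$ and write $R=R(t)$. We have $R<bt$, and we may assume $R\ge1$.
Put
\[
\zeta(r)=\min(r,R),\qquad H=\abs{u_r}^2-E,\qquad
G=\int_0^Rr^{d-1}\abs{u_r}^2\,dr+\int_R^{bt}r^{d-1}E\,dr .
\]
By \eqref{eq:rad}, $u_t\cdot u_r=H_r+\frac{d-1}{r}\abs{u_r}^2$. Multiplying by
$r^{d-1}\zeta$ and integrating by parts,
\[
\int_0^{bt}r^{d-1}\zeta\,u_t\cdot u_r\,dr=(bt)^{d-1}R\,H(bt,t)
+\int_0^{bt}r^{d-1}\Bigl[\Bigl(\zeta'+\frac{d-1}{r}\zeta\Bigr)E
-\zeta'\abs{u_r}^2\Bigr]dr .
\]
The coefficient of $E$ equals $d$ on $(0,R)$. On $(R,bt)$ it is at most $d-1$,
and there, by \eqref{eq:convex},
\begin{equation}\label{eq:Epos}
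E\ge\tfrac12\abs{u_r}^2+\tfrac12\lambda\abs u^2\ge\sqrt\lambda\,\abs{u\cdot u_r}.
\end{equation}
So the last integral is at most $d\,\cE(t)-G$, and also
$\int_0^{bt}r^{d-1}\abs{u_r}^2\,dr\le2G$. By Proposition~\ref{prop:relax},
$\cE(t)$ and the boundary term are bounded above. The Cauchy--Schwarz inequality
now gives
\[
G\le C+R\sqrt{2G\,\cD(t)}\le C+\tfrac12G+R^2\cD(t).
\]
On the other hand, by \eqref{eq:Epos}, \eqref{eq:edge} and $d\ge2$,
\[
G\ge R^{d-1}\int_R^{bt}E\,dr
\ge\tfrac12\sqrt\lambda\,R^{d-1}\bigl(\delta^2-\abs{u(bt,t)}^2\bigr)
\ge\tfrac14\sqrt\lambda\,\delta^2R .
\]
These two inequalities prove \eqref{eq:pok}.
\end{proof}

\begin{corollary}[bounded escape radius]\label{cor:bounded}
The function $R$ is bounded.
\end{corollary}

\begin{proof}
Let $t_n$ minimize $\cD$ over $[2n,2n+1]$, and put $R_n=R(t_n)$ and
$D_n=\cD(t_n)$. Since $\sum D_n<\infty$ and $R_n=O(n)$, we have $D_n\to0$ and
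$\liminf R_nD_n=0$. By \eqref{eq:pok}, $R_n\le2C_1$ for infinitely many $n$. If
$R_n\le2C_1$, then $R_{n+1}\le2C_1+3\sigma$ by \eqref{eq:Rspeed}. For $n$ large,
\eqref{eq:pok} improves this to
\[
R_{n+1}\le C_1\bigl(1+(2C_1+3\sigma)^2D_{n+1}\bigr)\le2C_1 .
\]
By induction $R_n\le2C_1$ for all large $n$. Every large $t$ lies in some
interval $[t_n+1,t_n+4]$, and \eqref{eq:Rspeed} concludes.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Proposition~\ref{prop:centre}]
By Corollary~\ref{cor:bounded}, $X_0$ is bounded. Lemma~\ref{lem:tail} with
$a=0$ and $\mu=\sqrt\lambda$ gives
\begin{equation}\label{eq:centretail}
\abs{u(r,t)}\le Ce^{-\sqrt\lambda\,r}+\varepsilon(t)
\qquad\text{for } 0\le r\le g(t).
\end{equation}
Since $\cD$ is integrable, every limit of $u(\cdot,t_n+\cdot)$ with
$t_n\to\infty$ is independent of time, and by \eqref{eq:centretail} it belongs
to $\Stat(m)$. The limit points of $u(0,t)$ form a connected set, which is
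therefore a single point by \hyp{disc-stat}. A solution of \eqref{eq:stat} is
determined by its value at $0$, by Gr\"onwall's lemma and the formula
$\phi'(r)=r^{1-d}\int_0^r\rho^{d-1}\nabla V(\phi(\rho))\,d\rho$. Hence
$u(\cdot,t)$ converges locally uniformly to a single $\phi\in\Stat(m)$. By
\eqref{eq:centretail}, the convergence is uniform on $[0,g(t)]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $u$ be stable at infinity, and let $m_0\in\cM$ be the corresponding point.
There are $r_1\ge0$ and $t_1>0$ such that $\abs{u(r,t_1)-m_0}\le\delta(m_0)$ for
$r\ge r_1$. Apply Lemma~\ref{lem:speed} with $m=m_0$, $\beta=0$ and
$g\equiv\infty$, and put $g_0(t)=(K+2)t$. For every $L\ge0$,
\begin{equation}\label{eq:far}
\sup_{r\ge g_0(t)-L}\abs{u(r,t)-m_0}\to0 .
\end{equation}
In particular $(m_0,g_0)$ satisfies \hyp{hom}.

Suppose that $(m_{i-1},g_{i-1})$ satisfies \hyp{hom}. If its invasion speed is
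zero, stop and put $q=i-1$. Otherwise call this speed $c_i$, and let $r_i(t)$
now denote the escape radius. Proposition~\ref{prop:inv} provides a new pair
$(m_i,g_i)$ satisfying \hyp{hom} and a front $\phi_i\in\Phi_{c_i}(m_i,m_{i-1})$,
such that $r_i'$ and $g_i'$ tend to $c_i$ and
\begin{equation}\label{eq:layer}
g_{i-1}-r_i\to\infty,\qquad r_i-g_i\to\infty,\qquad
\sup_{g_i(t)\le r\le g_{i-1}(t)}\abs{u(r,t)-\phi_i(r-r_i(t))}\to0 .
\end{equation}
The speeds $c_i$ are nonincreasing, because $c_*\le\chom$ at each step. By
\eqref{eq:drop} the critical values $V(m_i)$ are strictly decreasing, so by
\hyp{crit-val} the procedure stops. Proposition~\ref{prop:centre} then provides
$\phi_0\in\Stat(m_q)$ such that
\begin{equation}\label{eq:core}
\sup_{0\le r\le g_q(t)}\abs{u(r,t)-\phi_0(r)}\to0 .
\end{equation}

Modify each $r_i$ on a bounded time interval, so that it becomes a nonnegative
$C^1$ function on $[0,\infty)$. Then \eqref{eq:pattern} defines an asymptotic
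pattern $\cP$. As $t\to\infty$, the $i$-th term of the sum in \eqref{eq:pattern}
tends to $0$ uniformly for $r\ge g_{i-1}(t)$, and to $m_i-m_{i-1}$ uniformly for
$r\le g_i(t)$. Likewise $\phi_0(r)-m_q$ tends to $0$ uniformly for $r\ge
g_q(t)$. Thus, up to an error which tends to $0$ uniformly, $\cP(r,t)$ equals
$m_0$ on $[g_0(t),\infty)$, equals $\phi_i(r-r_i(t))$ on $[g_i(t),g_{i-1}(t)]$,
and equals $\phi_0(r)$ on $[0,g_q(t)]$. The theorem follows from \eqref{eq:far},
\eqref{eq:layer} and \eqref{eq:core}. \qed

\end{document}
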